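\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=0.9in]{geometry}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Nin}{\mathcal{N}_{\mathrm{in}}}
\newcommand{\Nout}{\mathcal{N}_{\mathrm{out}}}
\newcommand{\Oout}{\Omega_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Optimal stability bounds under parabolic trapping]{Optimality of Wavenumber-explicit Stability Bounds for 3D Helmholtz Equations under Parabolic Trapping}
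\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandler-Wilde, Spence, Gibbs and Smyshlyaev proved that the cut-off Helmholtz resolvent grows at most like the wavenumber $k$ outside a class of sound-soft Lipschitz obstacles that allows parabolic trapping. Their lower bound is of order one, which leaves a gap of a full power of $k$. We prove that their exponent is optimal in three dimensions. There are ring-shaped $C^1$ obstacles in their class whose cut-off resolvent has norm $k^{1-o(1)}$ along a sequence of wavenumbers, and this behaviour is generic in a natural family of rings. Their bound away from the trapping region is optimal for the same obstacles. The proof combines a whispering gallery mode near cutoff, a Rellich identity, and a lifting of the boundary data produced by a fine monotone corrugation.
\end{abstract}

\maketitle

\section{Introduction and Motivations}

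We study the 3D Helmholtz equation
\begin{equation}\label{helm}
\Delta u+k^2u=-f\quad\text{in}\quad\Omega:=\R^3\setminus\mathcal{O},
\end{equation}
together with the boundary and radiation conditions
\begin{equation}\label{bc}
u=0\quad\text{on}\quad\Gamma:=\partial\Omega,\qquad
\partial_{|x|}u-iku=o(|x|^{-1})\quad\text{as}\quad|x|\to\infty.
\end{equation}
Here $k\ge1$ is the wavenumber and $\mathcal O$ is a compact Lipschitz obstacle with connected complement. Write $x=(x',y)\in\R^2\times\R$ and $r:=|x'|$, and let $\nu$ be the unit normal on $\Gamma$ that points into $\Omega$. Our obstacles satisfy
\begin{equation}\label{mono}
y\,\nu_y\ge0\quad\text{almost everywhere on }\Gamma.
\end{equation}
This condition permits trapped rays perpendicular to the $y$-axis; see Figure~\ref{fig}.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.65]
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\filldraw[fill=black!12,thick,rounded corners=2pt]
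(1,0.3)--(1,0.5)--(1.15,0.6)--(1.15,0.85)--(1.3,0.95)--(1.3,1.15)--(1.5,1.25)--(1.5,2)--(3.5,2)--(3.5,-2)--(1.5,-2)--(1.5,-1.25)--(1.3,-1.15)--(1.3,-0.95)--(1.15,-0.85)--(1.15,-0.6)--(1,-0.5)--cycle;
\node at (2.5,0) {$\mathcal O$};
\end{scope}}
\draw[dashed,->] (0,-2.3)--(0,2.6) node[right] {$y$};
\node at (4.5,1.2) {$\Omega$};
\end{tikzpicture}
\caption{Section of a ring satisfying \eqref{mono}. The corrugation of the hole is exaggerated.}\label{fig}
\end{figure}

Fix $b\ge2\max_{x\in\Gamma}|x|$, and set $\Omega_a:=\{x\in\Omega:|x|<a\}$ and $\Oout:=\{b<|x|<2b\}$. The $L^2$ norm on a set $D$ is denoted by $\|\cdot\|_{0,D}$. Taking suprema over nonzero sources $f\in L^2(\Omega_b)$, we define the stability constants
\[
\Nin(k):=\sup_f\frac{\|u\|_{0,\Omega_b}}{\|f\|_{0,\Omega_b}},\qquad
\Nout(k):=\sup_f\frac{\|u\|_{0,\Oout}}{\|f\|_{0,\Omega_b}}.
\]
Obstacles satisfying \eqref{mono} are $(R_0,R_1)$ obstacles in the sense of Chandler-Wilde, Spence, Gibbs and Smyshlyaev \cite[Remark 1.8(i)]{CSGS}. Their main estimate \cite[Theorem 1.10]{CSGS} gives
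\begin{equation}\label{upper}
\Nin(k)\le Ck\qquad\text{and}\qquad\Nout(k)\le C,\qquad\forall\,k\ge1.
\end{equation}
The lower bound recorded there comes from \cite{CM08}. It is $\Nin(k_j)\ge c$ along a sequence $k_j\to\infty$, for obstacles with two parallel faces. Whether the exponent in \eqref{upper} is optimal is left open in \cite{CSGS}. Our purpose is to show that, in three dimensions, neither exponent in \eqref{upper} can be lowered.

The size of $\Nin$ is known in several other geometries. It is $O(k^{-1})$ for star-shaped Lipschitz obstacles \cite{CM08} and $O(k^{-1}\log k)$ for two smooth strictly convex obstacles \cite{B04,I88}. For general smooth obstacles it grows at most exponentially \cite{B98}. For degenerate unstable trapping on warped products, the analogous constant is $O(k^{\delta})$ for every $\delta>0$ under the regularity assumptions of \cite{C13,CW13}. These last results might suggest that the lower bound in \cite{CSGS} is nearer to the truth than the upper bound. For the class considered in \cite{CSGS}, the reverse turns out to hold. Related stability questions for open rectangular cavities are studied in \cite{BY16,BYZ12,DLS15}.

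Our starting point is the work of Han and Michelle \cite{HM} on a square with an impedance side. They prove $\|u\|_0\le Ck\|f\|_0$ by a Rellich identity whose vector field has only one nonzero component, and they show that separated modes near cutoff attain this bound. They also lift inhomogeneous boundary data mode by mode, after arranging that no mode is resonant. In their examples, the impedance side forces a slowly varying mode to have amplitude $O(k^{-1})$ where it leaves the domain. We obtain nearly the same reduction with a purely sound-soft wall, by letting a circular tube widen mainly near the nodes of the mode. The corrugation produces higher harmonics in the boundary data. We use the lowest radial mode of a large angular order, so that none of these harmonics is resonant and all of them can be lifted.

Several ingredients are classical. The multiplier $y\partial_y$ is used in \cite{CM05,CSGS}, and our Proposition~\ref{prop:rellich} adapts the argument of Chandler-Wilde and Monk \cite{CM05}. The Airy description of whispering gallery modes can be found in \cite{BB}. Forcing a solution to decay by a coefficient that oscillates at twice its frequency goes back to von Neumann and Wigner \cite{NW}. Small solutions of oscillators with increasing frequency were studied by Milloux \cite{M34}.

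Section~\ref{sec:main} states the optimality theorem and the two results on which it rests. Their proofs are given in Section~\ref{sec:proofs}.

\section{Main Results on the Optimality of Stability Bounds}\label{sec:main}

We first describe our family of obstacles. In the $(r,y)$-plane, fix a compact convex set $O\subset\{r\ge1\}$ which has a $C^\infty$ boundary, is symmetric in $y$, and contains $[1,3]\times[-2,2]$. Define
\[
\cP:=\{p\in C^1(\R):\ p\text{ is even},\ p'\ge0\text{ on }[0,\infty),\ p(0)\ge\tfrac12,\ p=1\text{ on }[1,\infty)\}.
\]
This is a complete metric space for the $C^1$ distance. For $p\in\cP$, let $\mathcal O_p$ be obtained by rotating
\[
O\cup\{(r,y):|y|\le1,\ p(y)\le r\le1\}
\]
about the $y$-axis. Then $\mathcal O_p$ is a solid ring with a $C^1$ boundary satisfying \eqref{mono}, and the boundary is $C^\infty$ if $p$ is. We use the same radius $b$ for all $p\in\cP$.

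\begin{prop}\label{prop:cont}
For $\mathcal O=\mathcal O_p$, the problem \eqref{helm}--\eqref{bc} is uniquely solvable. For fixed $k$, both $\Nin(k)$ and $\Nout(k)$ depend continuously on $p\in\cP$.
\end{prop}

\begin{proof}
Consider the usual variational formulation on $\Omega_{2b}$ with the Dirichlet-to-Neumann map on $|x|=2b$. By the G\r{a}rding inequality, Rellich's uniqueness theorem and the Fredholm alternative, the associated operator is an isomorphism (see, e.g., \cite{CM08}). Take $\chi_0\in C_c^\infty((\frac14,2))$ equal to $1$ on $[\frac12,1]$. For $\tilde p$ near $p$, the axisymmetric map
\[
(r,y)\mapsto\big(r+\chi_0(r)(\tilde p(y)-p(y)),\,y\big)
\]
is a $C^1$ diffeomorphism of $\R^3$ that takes $\mathcal O_p$ onto $\mathcal O_{\tilde p}$. It is the identity for $|x|\ge b$, and it tends to the identity in $C^1$ as $\tilde p\to p$. Hence the pulled-back operators converge in norm, and so do their inverses. Since the Jacobians tend to $1$ uniformly, the claim follows.
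\end{proof}

\subsection{Optimality for generic profiles}

The following is our main result.

\begin{theorem}\label{thm:main}
There is a dense $G_\delta$ subset of $\cP$ such that, for each $p$ in this subset, the obstacle $\mathcal O_p$ admits wavenumbers $k_n\to\infty$ with
\begin{equation}\label{lower}
\Nin(k_n)>k_n^{1-1/n}\qquad\text{and}\qquad\Nout(k_n)>k_n^{-1/n},\qquad\forall\,n\ge1.
\end{equation}
Together with \eqref{upper}, this gives
\[
\limsup_{k\to\infty}\frac{\log\Nin(k)}{\log k}=1\qquad\text{and}\qquad
\limsup_{k\to\infty}\frac{\log\Nout(k)}{\log k}=0.
\]
\end{theorem}

The obstacle in Theorem~\ref{thm:main} does not depend on the wavenumber.

\subsection{A stability bound for the axial derivative}

To pass from an approximate solution to \eqref{lower}, we control $\partial_yu$ by the radiated power.

\begin{prop}\label{prop:rellich}
Suppose that $\Gamma$ is $C^\infty$ and satisfies \eqref{mono}. Let $u$ solve \eqref{helm}--\eqref{bc} with $f\in L^2(\Omega_b)$, and put $\cF:=\Im\int_\Omega u\bar f$. Then $\cF\ge0$ and
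\begin{equation}\label{axial}
\|\partial_yu\|_{0,\Omega_{2b}}^2\le C\big(k\cF+\|f\|_{0,\Omega_b}\|u\|_{0,\Omega_b}+\|f\|_{0,\Omega_b}^2\big),\qquad\forall\,k\ge1,
\end{equation}
where $C$ depends only on $b$.
\end{prop}

\subsection{Approximate solutions in a corrugated tube using a lifting technique}

Most of the work lies in the next construction.

\begin{theorem}\label{thm:tube}
Let $0<\sigma<\frac1{10}$ and $\ell>0$. For every sufficiently large integer $m$, there exist a wavenumber $k=m+O(m^{1/3})$, an even function $P\in C^\infty(\R)$, and a nonzero function $v$, smooth on the closure of $\mathcal T:=\{r<P(y)\}$, with the following properties.
\begin{enumerate}
\item $P(0)=1$, $P'\ge0$ on $[0,\infty)$, $P$ is constant on $[3\ell,\infty)$, and $\sup|P'|\to0$ as $m\to\infty$.
\item $v=0$ on $\partial\mathcal T$ and for $|y|\ge3\ell$. Moreover,
\begin{equation}\label{quasi}
-\Delta v-k^2v=F+\partial_yG,\qquad
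\|F\|_{0,\mathcal T}+\|G\|_{0,\mathcal T}\le Cm^{-1+4\sigma}\|v\|_{0,\mathcal T},
\end{equation}
where $F$ and $G$ are smooth and vanish for $|y|\ge3\ell$, and $C$ is independent of $m$.
\end{enumerate}
\end{theorem}

A one-dimensional model explains the exponent in \eqref{quasi}. It is not used in the proofs.

\begin{example}\normalfont
Consider $X''+QX=0$ with a nondecreasing coefficient $Q$, which plays the role of the squared axial frequency in a widening tube. The Rellich identity reads $(X'^2+QX^2)'=Q'X^2$. If $Q$ rises slowly and smoothly from $\pi^2$ to $\xi^2$, then the WKB approximation predicts a final amplitude of order $\xi^{-1/2}$. Now let $Q=\pi^2$ for $t\le1$ and $Q=\xi^2$ for $t>1$. The solution $\sin(\pi t)$ continues as $-\frac\pi\xi\sin(\xi(t-1))$, so its amplitude drops to order $\xi^{-1}$. The reason is that $Q$ increases only where $X$ vanishes. In a tube, a single large step would excite other radial modes. We therefore spread the widening over many nodes.
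\end{example}

We end with a consequence and the limits of our result. Equip $H^1$ with the norm $(\|\nabla u\|_0^2+k^2\|u\|_0^2)^{1/2}$. Then the inf-sup constant of the variational formulation is at most $k^{-2}/\Nin(k)$, so it is at most $k_n^{-3+1/n}$ for the obstacles in Theorem~\ref{thm:main}. We do not decide whether the loss $k^{o(1)}$ can be removed. We also make no claim about the optimal exponent in two dimensions, or for a fixed smooth or polyhedral obstacle.

\section{Proofs of Proposition~\ref{prop:rellich} and Theorems~\ref{thm:main} and~\ref{thm:tube}}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:rellich}]
For $0<\delta<1$, let $u\in H^2(\Omega)\cap H^1_0(\Omega)$ solve $\Delta u+(k^2+i\delta)u=-f$. By the limiting absorption principle \cite{W75}, these solutions converge in $H^1(\Omega_{2b})$ to the outgoing solution as $\delta\to0$. It is thus enough to prove the assertions for them, uniformly in $\delta$.

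Put $\Sigma:=\Omega\cap\{|y|<2b\}$ and $\Pi:=\{|y|=2b\}$. Let $\hat u(\zeta,y)$ be the unitary Fourier transform of $u$ in $x'$. On $\Pi$ we have $\partial_{|y|}\hat u=i\tau\hat u$, where
\[
\tau^2=k^2-|\zeta|^2+i\delta,\qquad\Im\tau>0,\qquad0<\Re\tau\le2k.
\]
Test the equation with $\bar u$ on $\Sigma$. The imaginary and real parts give
\begin{equation}\label{energy}
\delta\|u\|_{0,\Sigma}^2+\int_\Pi\Re\tau\,|\hat u|^2=\cF,\qquad
\int_\Sigma(|\nabla u|^2-k^2|u|^2)\le\|f\|_{0,\Omega_b}\|u\|_{0,\Omega_b}.
\end{equation}
Testing with $2y\,\partial_y\bar u$ instead, we obtain the Rellich identity
\begin{align*}
2\|\partial_yu\|_{0,\Sigma}^2+\int_\Gamma y\nu_y|\partial_\nu u|^2
&=2b\int_\Pi\big(|\partial_yu|^2-|\nabla_{x'}u|^2+k^2|u|^2\big)\\
&\quad+\int_\Sigma(|\nabla u|^2-k^2|u|^2)+2\Re\int_\Sigma y\,\partial_y\bar u\,(f+i\delta u).
\end{align*}
The integral over $\Gamma$ is nonnegative. Since $|\tau|^2+\Re(\tau^2)=2(\Re\tau)^2$, the first term on the right is at most $8bk\cF$. By \eqref{energy}, the last term is at most $\|\partial_yu\|_{0,\Sigma}^2+8b^2(\|f\|_{0,\Omega_b}^2+\delta\cF)$. This proves \eqref{axial}.
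\end{proof}

We now prepare the proof of Theorem~\ref{thm:tube}. Fix $\sigma$ and $\ell$. From here on, $m$ is large and all constants are independent of $m$. Choose a smooth nondecreasing function $g$ on $[0,3\ell]$ with $g=\sigma$ on $[0,\ell]$ and $g=1-\sigma$ on $[2\ell,3\ell]$. Set
\[
M:=m^2-\tfrac14,\qquad q:=M^{1/3},\qquad\eps:=m^{-\sigma},\qquad\xi(t):=m^{g(t)}.
\]
Here $\xi$ will be the axial frequency of the mode and $1/q$ its radial thickness. We also use the weights
\[
\Lambda:=q+\xi,\qquad E:=\xi+\xi^2/q,\qquad d:=\xi/q^2.
\]
Since $m^\sigma\le\xi\le m^{1-\sigma}$ and $q^3=M$, they satisfy
\begin{equation}\label{small}
d\le\frac E{q^2}\le C\eps,\qquad\frac1q\le\frac E{\xi^2}\le C\eps,\qquad
\frac{\xi\Lambda}{m^2}\le\frac{\Lambda^3}{\xi m^2}\le C\eps.
\end{equation}

Let $a=a(t,m)>0$ be a weight and let $L\in\{q,\Lambda\}$. For $m$-dependent smooth functions of $t\in[0,3\ell]$ and $\rho\ge0$, we write $B(t)\in\cS(a)$ and $V(t,\rho)\in\cS(a;L)$ if, for all integers $i,j,n\ge0$, there is a constant $C$ such that
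\[
|\partial_t^iB|\le C(\log m)^Ca\qquad\text{and}\qquad
|\partial_t^i\partial_\rho^jV|\le C(\log m)^Ca\,L^j(1+L\rho)^{-n},
\]
respectively. For instance, $\xi^{\pm1}\in\cS(\xi^{\pm1})$. Elements of $\cS(\eps)$ tend to zero uniformly.

Fix a smooth nondecreasing function $\psi$ on $[0,\infty)$ such that $\psi(\rho)=\rho$ on $[0,\frac14]$, $\psi\le\min\{\rho,\frac12\}$, and $\psi$ is constant on $[1,\infty)$. Put $U:=(1-\psi)^{-2}-1$. Let $\mu$ be the lowest Dirichlet eigenvalue of $-\partial_\rho^2+MU$ on $(0,\infty)$, and let $\phi>0$ be its eigenfunction with $\int_0^\infty\phi^2\,d\rho=1/q$. Define
\[
H:=-\partial_\rho^2+MU-\mu.
\]
The first lemma provides the lifting. Item (2) depends on $\mu$ being the \emph{lowest} eigenvalue.

\begin{lemma}\label{lem:lift}
We have $\mu=O(q^2)$, $\phi\in\cS(1;q)$, and $\phi'(0)^2=2q^2(1+O(1/q))$. Moreover:
\begin{enumerate}
\item If $F\in\cS(aq^2;q)$ and $B\in\cS(a)$, then there are $V\in\cS(a;q)$ and $c\in\cS(aq^2)$ with
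\[
HV+c\phi=F,\qquad V|_{\rho=0}=B.
\]
\item If $j\ge3$ is fixed, $F\in\cS(a\Lambda^2;\Lambda)$ and $B\in\cS(a)$, then there is $V\in\cS(a\Lambda^2/\xi^2;\Lambda)$ with
\[
\big(H+(j^2-1)\xi^2\big)V=F,\qquad V|_{\rho=0}=B.
\]
\end{enumerate}
In both items, the solution at a point $t$ depends linearly on the data at that point.
\end{lemma}

\begin{proof}
In the variable $z=q\rho$, the operator $-\partial_\rho^2+MU$ becomes $q^2(-\partial_z^2+qU(z/q))$. The potentials $qU(z/q)$ tend to $2z$ locally uniformly, and they lie between fixed positive multiples of $\min\{z,q\}$ and $z$. By the min-max principle, the two lowest rescaled eigenvalues tend to those of the Dirichlet operator $-\partial_z^2+2z$, which are distinct. Hence $\mu=O(q^2)$, and $H\ge q^2/C$ on the orthogonal complement of $\phi$.

We use the following elementary fact. Suppose that $Q$ is real, $|Q|\le C(1+z)$, all derivatives of $Q$ of positive order are bounded, and $Q\ge c_0>0$ for $z\ge z_0$. If $V\in H^1_0(0,\infty)$ solves $-V''+QV=F$, then every Schwartz seminorm of $V$ is controlled by $\|V\|_{L^2}$ and finitely many Schwartz seminorms of $F$. Indeed, take $\varpi:=(z_1+z)^n$ with $z_1$ so large that $|\varpi'/\varpi|^2\le c_0/2$. The identity
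\[
\int|(\varpi V)'|^2+\int(Q\varpi^2-\varpi'^2)|V|^2=\Re\int\varpi^2F\bar V,
\]
applied first to bounded truncations of $\varpi$, controls $\|\varpi V\|_{H^1}$. Higher derivatives follow from the equation.

This fact applies uniformly in the variable $z=L\rho$ to $H/q^2$ with $L=q$. It also applies to $(H+(j^2-1)\xi^2)/\Lambda^2$ with $L=\Lambda$. In the latter case, the lower bound on $Q$ comes from $(j^2-1)\xi^2-\mu$ if $\xi/q$ exceeds a large constant, and from $MU-\mu$ otherwise. In particular, $\phi\in\cS(1;q)$. Multiplying $H\phi=0$ by $\phi'$ gives $\phi'(0)^2=M\int U'\phi^2$. Since $U'=2+O(\rho)$, the formula for $\phi'(0)^2$ follows.

In both items, subtracting $Be^{-L\rho}$ reduces the problem to $B=0$ without changing the class of $F$. In item (1), take $c:=q\int F\phi\,d\rho$ and the solution $V\perp\phi$. Then $\|V\|_{L^2}\le Cq^{-2}\|F\|_{L^2}$. In item (2), $H\ge0$ gives $\|V\|_{L^2}\le\xi^{-2}\|F\|_{L^2}$. The fact above now yields all bounds without $t$-derivatives. In item (1), $\partial_t$ commutes with the solution operator. In item (2),
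\[
\big(H+(j^2-1)\xi^2\big)\partial_tV=\partial_tF-(j^2-1)(\xi^2)'V,
\]
and the right-hand side obeys the same bounds as $F$. Induction on the number of $t$-derivatives completes the proof.
\end{proof}

Next we define the wavenumber and the uncorrugated wall. Let
\begin{equation}\label{kR}
k^2:=M+\mu+m^{2\sigma},\qquad R(t):=\Big(1-\frac{\xi^2-m^{2\sigma}}M\Big)^{-1/2}.
\end{equation}
Then $k=m+O(m^{1/3})$, and
\begin{equation}\label{Rprime}
k^2=MR^{-2}+\mu+\xi^2,\qquad R'=R^3\xi\xi'/M\ge0.
\end{equation}
Put $\beta:=\arcsin R'$ and $Y(t):=\int_0^t\cos\beta$. Note that $R-1$ and $\beta$ belong to $\cS(\xi^2/m^2)$. We use normal coordinates along the curve $(R,Y)$:
\begin{equation}\label{coord}
r=R(t)-\rho\cos\beta(t),\qquad y=Y(t)+\rho\sin\beta(t),\qquad0\le\rho\le\tfrac14.
\end{equation}
This map is $C^1$-close to $(t,\rho)\mapsto(1-\rho,t)$, so it is a diffeomorphism onto its image. Let $\vartheta$ be the polar angle of $x'$. Then
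\[
-(\Delta+k^2)\big(r^{-1/2}e^{im\vartheta}w\big)=r^{-1/2}e^{im\vartheta}\big(-\partial_r^2-\partial_y^2+Mr^{-2}-k^2\big)w.
\]
With $J:=1+\beta'\psi(\rho)$, the operator on the right agrees for $\rho\le\frac14$ with
\begin{equation}\label{L}
\cL:=-(J^{-1}\partial_t)^2-J^{-1}\partial_\rho J\partial_\rho+M(R-\psi\cos\beta)^{-2}-k^2,
\end{equation}
which is defined for all $\rho\ge0$.

We turn to the corrugation. Fix an integer $n_1\ge1/\sigma$, and set
\[
K(\theta):=\sigma+(1-\sigma)\frac{\sin^{2n_1}\theta}{\frac1{2\pi}\int_0^{2\pi}\sin^{2n_1}s\,ds}.
\]
A subscript $j$ on a function of $\theta$ denotes its coefficient of $e^{ij\theta}$. We have
\begin{equation}\label{K}
K\ge\sigma,\qquad K_0=1,\qquad K_2=-(1-\sigma)\frac{n_1}{n_1+1}\le-(1-2\sigma).
\end{equation}
Let $\eta\ge0$ be a trigonometric polynomial with $\eta'=1-K$. It has only even harmonics, and $2\Im\eta_2=K_2$. Choose $\chi\in C_c^\infty(\{g'>0\})$ with $0\le\chi\le1$ and $\int\chi g'\ge1-3\sigma$. Define
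\begin{equation}\label{h}
h(t,\theta):=\chi(t)\frac{R'(t)}{\xi(t)}\,\eta(\theta)\ge0.
\end{equation}
Its Fourier coefficients lie in $\cS(\xi/m^2)$.

For real functions $\alpha(t)$ and $\omega(t)$, to be determined, put
\[
A(t):=\exp\int_0^t\alpha,\qquad\Phi(t):=\int_0^t(\xi+\omega).
\]
The wall will be $\rho=h(t,\Phi(t))$, and the approximate solution will be $A(t)V(t,\Phi(t),\rho)$, where
\begin{equation}\label{ansatz}
V(t,\theta,\rho)=\sum_{j\text{ odd}}V_j(t,\rho)e^{ij\theta},\qquad V_{-j}=\overline{V_j}.
\end{equation}
Let $\cL_j$ be obtained from $\cL$ by replacing $\partial_t$ with $D_j:=\partial_t+\alpha+ij(\xi+\omega)$. Then
\[
\cL(Ae^{ij\Phi}V_j)=Ae^{ij\Phi}\cL_jV_j.
\]
The harmonics are coupled only through the boundary condition. Fix an integer $n_0\ge30/\sigma$, and approximate the trace of $V$ at $\rho=h$ by
\[
TV:=\sum_{n=0}^{n_0}\frac{h^n}{n!}\,\partial_\rho^nV\big|_{\rho=0}.
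\]
If the sum \eqref{ansatz} is finite, then $TV$ is a real trigonometric polynomial with only odd harmonics.

\begin{lemma}\label{lem:pert}
Let $\alpha,\omega\in\cS(E/\xi)$, let $j$ be fixed, and let $L\in\{q,\Lambda\}$.
\begin{enumerate}
\item The operator $\cL_j-H-(j^2-1)\xi^2$ maps $\cS(a;L)$ into $\cS(aE;L)$.
\item Suppose that $\dot\alpha,\dot\omega\in\cS(\eps^nE/\xi)$, with $n\ge0$, are added to $\alpha,\omega$. Then $\cL_j$ changes by $-2ij\xi(\dot\alpha+ij\dot\omega)$ plus an operator mapping $\cS(a;L)$ into $\cS(\eps^{n+1}aE;L)$.
\item A term $V_je^{ij\theta}$ contributes to the Fourier coefficients of $TV-V|_{\rho=0}$ elements of $\cS(ad)$ if $V_j\in\cS(a;q)$, and elements of $\cS(\eps a)$ if $V_j\in\cS(a\Lambda^2/\xi^2;\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that an operator has size $s$ if it maps $\cS(a;L)$ into $\cS(as;L)$ for every weight $a$. Multiplication by $\psi$ or by $J^{-1}-1$ has size $1/q$, and $D_j-ij\xi$ has size $E/\xi\ge1$. By \eqref{Rprime},
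\[
\cL_j=-(J^{-1}D_j)^2+H-\xi^2-\frac{\partial_\rho J}J\partial_\rho+M\big[(R-\psi\cos\beta)^{-2}-R^{-2}-U\big].
\]
The bracket is a smooth function of $(R,\beta,\psi)$. It vanishes when $\psi=0$ and also when $(R,\beta)=(1,0)$. Hence the last term has size $\xi^2/q$. The term before it has size $\xi^2L/m^2\le\xi$. By \eqref{small}, the operator $-(J^{-1}D_j)^2-j^2\xi^2$ has size $E+E^2/\xi^2+\xi^2/q\le CE$. This proves item (1).

For item (2), put $\gamma:=\dot\alpha+ij\dot\omega$. The change in $\cL_j$ is
\[
-J^{-1}\gamma J^{-1}D_j-J^{-1}D_jJ^{-1}\gamma-J^{-2}\gamma^2.
\]
It differs from $-2ij\xi\gamma$ by an operator of size $\eps^nE(1/q+E/\xi^2)\le C\eps^{n+1}E$.

For item (3), each factor $h\partial_\rho$ costs $\xi L/m^2\le C\eps$, and at least one such factor is present. It remains to note that $\xi q/m^2\le d$ and $(\xi\Lambda/m^2)(\Lambda^2/\xi^2)\le C\eps$.
\end{proof}

We now lift the residuals repeatedly.

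\begin{lemma}\label{lem:iter}
For each $n\ge0$, there exist real $\alpha,\omega\in\cS(E/\xi)$ and a sum \eqref{ansatz}, of degree bounded independently of $m$, such that for $j\ge3$,
\begin{gather}
V_1-\phi\in\cS(E/q^2;q),\qquad V_j\in\cS(d\Lambda^2/\xi^2;\Lambda),\label{sizes}\\
\cL_1V_1\in\cS(\eps^nE;q),\qquad\cL_jV_j\in\cS(\eps^nd\Lambda^2;\Lambda),\label{resid}
\end{gather}
and all Fourier coefficients of $TV$ lie in $\cS(\eps^nd)$. For $0\le t\le\ell$, we have $\alpha=\omega=0$ and $V=2\phi\cos\theta$.
\end{lemma}

\begin{proof}
For $n=0$, take $\alpha=\omega=0$ and $V=2\phi\cos\theta$, and use items (1) and (3) of Lemma~\ref{lem:pert}.

Assume that the claim holds for $n$. Since $d\le E/q^2$, item (1) of Lemma~\ref{lem:lift} gives $\dot V_1\in\cS(\eps^nE/q^2;q)$ and $c\in\cS(\eps^nE)$ with
\[
H\dot V_1+c\phi=-\cL_1V_1,\qquad\dot V_1|_{\rho=0}=-(TV)_1.
\]
Define real $\dot\alpha,\dot\omega\in\cS(\eps^nE/\xi)$ by $-2i\xi(\dot\alpha+i\dot\omega)=c$. For odd $j\ge3$, item (2) of Lemma~\ref{lem:lift} gives $\dot V_j\in\cS(\eps^nd\Lambda^2/\xi^2;\Lambda)$ with
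\[
\big(H+(j^2-1)\xi^2\big)\dot V_j=-\cL_jV_j,\qquad\dot V_j|_{\rho=0}=-(TV)_j.
\]
Only boundedly many $\dot V_j$ are nonzero. Add the dotted quantities to the undotted ones, with $\dot V_{-j}$ the conjugate of $\dot V_j$. This preserves \eqref{sizes}.

By items (1) and (2) of Lemma~\ref{lem:pert}, the new residual for $j=1$ is $c(V_1-\phi)$ plus elements of $\cS(\eps^{n+1}E;q)$ and $\cS(\eps^nE^2/q^2;q)$. By \eqref{small} and \eqref{sizes}, it lies in $\cS(\eps^{n+1}E;q)$. For $j\ge3$, the new residual consists of the change in $\cL_j$ applied to $V_j$, and the operator in Lemma~\ref{lem:pert}(1) applied to $\dot V_j$. Both terms lie in
\[
\cS(\eps^nE\,d\Lambda^2/\xi^2;\Lambda)\subset\cS(\eps^{n+1}d\Lambda^2;\Lambda).
\]
The new boundary residual is $T\dot V-\dot V|_{\rho=0}$. Its coefficients lie in $\cS(\eps^{n+1}d)$ by Lemma~\ref{lem:pert}(3).

Finally, on $[0,\ell]$ we have $R=J=1$ and $h=0$, and $\xi$ is constant. All residuals vanish there for $n=0$, so all corrections vanish there as well.
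\end{proof}

From now on, $\alpha$, $\omega$ and $V$ are those of Lemma~\ref{lem:iter} with $n=n_0$. The bound $\alpha\in\cS(E/\xi)$ is too crude to determine the amplitude $A$. We compute $A$ from the flux of the first harmonic.

\begin{lemma}\label{lem:amp}
We have $A\le C$ on $[0,3\ell]$ and $A\le Cm^{-1+4\sigma}$ on $[2\ell,3\ell]$.
\end{lemma}

\begin{proof}
Define
\[
I(t):=\int_0^\infty J^{-1}\Im\big(\overline{V_1}D_1V_1\big)\,d\rho
=\int_0^\infty J^{-1}\big((\xi+\omega)|V_1|^2+\Im(\overline{V_1}\partial_tV_1)\big)\,d\rho.
\]
By \eqref{small} and \eqref{sizes}, $I=(\xi/q)(1+\cS(\eps))$. Put $W:=Ae^{i\Phi}V_1$, and integrate $\Im(J\overline W\cL W)$ over $\rho>0$ using \eqref{L}. Since $J=1$ at $\rho=0$, we get
\begin{equation}\label{flux}
A^{-2}(A^2I)'=\Im\big(\overline{V_1}\partial_\rho V_1\big)\big|_{\rho=0}-\int_0^\infty J\Im\big(\overline{V_1}\cL_1V_1\big)\,d\rho.
\end{equation}
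By \eqref{resid}, the last integral lies in $\cS(\eps^{n_0}E/q)\subset\cS(\eps\xi/q)$.

We evaluate the boundary term from $(TV)_1\in\cS(\eps d)$. By \eqref{sizes} and Lemma~\ref{lem:pert}(3), the difference $V-2\phi\cos\theta$ contributes only $\cS(\eps d)$ to the coefficients of $TV-V|_{\rho=0}$. The function $2\phi\cos\theta$ contributes $2h\phi'(0)\cos\theta$, up to coefficients in $\cS(d^2)\subset\cS(\eps d)$. Therefore, at $\rho=0$,
\[
V_1=-\phi'(0)(h_0+h_2)+\cS(\eps d),\qquad\partial_\rho V_1=\phi'(0)+\cS(\eps q).
\]
Since $h_0$ is real and $dq=\xi/q$, the right-hand side of \eqref{flux} equals $\phi'(0)^2\Im h_2+\cS(\eps\xi/q)$. Divide by $I$, and use Lemma~\ref{lem:lift}, \eqref{h} and \eqref{Rprime}. Uniformly in $t$, this gives
\[
\big(\log(A^2I)\big)'=\frac{2M}\xi\Im h_2+o(1)=K_2\,\chi\frac{MR'}{\xi^2}+o(1)=K_2\,\chi g'\log m+o(1).
\]
As $A(0)=1$, integration yields
\[
A(t)^2\le Cm^{\sigma-g(t)+K_2\int_0^t\chi g'}.
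\]
The exponent is never positive. For $t\ge2\ell$, by \eqref{K} and the choice of $\chi$, it is at most
\[
2\sigma-1-(1-2\sigma)(1-3\sigma)\le-2+7\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
Item (1): put $\tilde h(t):=h(t,\Phi(t))$, and let $(r(t),y(t))$ be the curve $\rho=\tilde h(t)$ in the coordinates \eqref{coord}. Then
\[
r'=(1+\beta'\tilde h)\sin\beta-\tilde h'\cos\beta,\qquad
y'=(1+\beta'\tilde h)\cos\beta+\tilde h'\sin\beta.
\]
Outside the support of $\chi$, we have $r'=R'\ge0$. On that support, $g'$ has a positive lower bound, so $R'\ge\xi^2/(Cm^2)$ by \eqref{Rprime}. Since the coefficients of $\partial_th$ lie in $\cS(\xi/m^2)$ and $\omega/\xi\in\cS(\eps)$, we have there
\[
\tilde h'=(\xi+\omega)\partial_\theta h+\partial_th=R'\big(\chi\eta'(\Phi)+o(1)\big).
\]
Hence, by \eqref{K},
\[
r'=R'\big(1-\chi+\chi K(\Phi)+o(1)\big)\ge\tfrac\sigma2R'>0.
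\]
On all of $[0,3\ell]$, we have $y'=1+o(1)$ and $r'=O(m^{-2\sigma}\log m)$. Also, $r=1$ for $t\le\ell$, and $r$ is constant for $t\ge2\ell$. Thus the curve is a graph $r=P(y)$. Extending $P$ by a constant and then evenly, we obtain item (1).

Item (2): define
\[
w(t,\rho):=A(t)V(t,\Phi(t),\rho),\qquad w_\Gamma(t):=w(t,\tilde h(t)).
\]
Recall that $\eps^{n_0}\le m^{-30}$. By \eqref{resid} and Lemma~\ref{lem:amp}, $\cL w=O(m^{-20})$. Taylor's formula gives
\[
V(t,\theta,h)=TV+\frac{h^{n_0+1}}{n_0!}\int_0^1(1-s)^{n_0}\,\partial_\rho^{n_0+1}V(t,\theta,sh)\,ds.
\]
Since $\xi\Lambda/m^2\le C\eps$, the right-hand side and its derivatives in $(t,\theta)$ up to order two are $O(m^{-29})$. The functions $\alpha$, $\Phi'$ and their first derivatives are $O(m)$. It follows that $w_\Gamma$, $w_\Gamma'$ and $w_\Gamma''$ are $O(m^{-25})$.

Let $\chi_1(\rho)$ be smooth, equal to $1$ for $\rho\le\frac18$ and to $0$ for $\rho\ge\frac15$. For $\rho\ge\tilde h(t)$, set
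\[
v_0:=r^{-1/2}e^{im\vartheta}\chi_1(\rho)\big(w-w_\Gamma\big).
\]
Then $v_0$ vanishes on the wall. On the support of $\chi_1'$, the function $w$ and its derivatives are smaller than any power of $m$. Therefore
\begin{equation}\label{v0}
(\Delta+k^2)v_0=O(m^{-20}).
\end{equation}
For $t\le\ell$, we have $y=t$, $w_\Gamma=0$ and $w=2\phi(1-r)\cos(m^\sigma y)$. So $v_0$ extends to a smooth even function of $y$.

For $2\ell\le t\le3\ell$, we have $\beta=0$ and $y=t-o(1)$. Choose an even smooth cutoff $\chi_2(y)$, independent of $m$, equal to $1$ for $|y|\le\frac94\ell$ and to $0$ for $|y|\ge\frac{11}4\ell$. Put $v:=\chi_2v_0$. Then the equation in \eqref{quasi} holds with
\[
G:=-2\chi_2'v_0,\qquad F:=\chi_2''v_0-\chi_2(\Delta+k^2)v_0.
\]
By \eqref{sizes} and $d\Lambda^2/\xi^2\le C\eps$, the norm of $V(t,\theta,\cdot)$ in $L^2(0,\infty)$ is at most $Cq^{-1/2}$. Lemma~\ref{lem:amp} and \eqref{v0} now give
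\[
\|F\|_{0,\mathcal T}+\|G\|_{0,\mathcal T}\le Cm^{-1+4\sigma}q^{-1/2}.
\]
The explicit form of $v$ for $|y|\le\ell$ gives $\|v\|_{0,\mathcal T}\ge q^{-1/2}/C$. This proves \eqref{quasi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal U_n$ be the set of $p\in\cP$ for which some $k>n$ satisfies $\Nin(k)>k^{1-1/n}$ and $\Nout(k)>k^{-1/n}$. It is open by Proposition~\ref{prop:cont}. By Baire's theorem, it suffices to show that each $\mathcal U_n$ is dense.

For $p\in\cP$, the derivative $p'$ is continuous and nonnegative on $[0,1]$, and it vanishes at both endpoints. It can be approximated uniformly by nonnegative functions in $C_c^\infty((0,1))$ with integral less than $\frac12$. Hence we need only approximate a smooth profile $p_0\in\cP$ that equals a constant $r_0>\frac12$ on some interval $[-4\ell,4\ell]\subset(-1,1)$.

Fix $0<\sigma<\frac1{10n}$, and apply Theorem~\ref{thm:tube}. Put $s:=r_0/P(3\ell)$. Then $s\le1$ and $s\to r_0$ as $m\to\infty$. Define $p(y):=sP(y/s)$ for $|y|\le4\ell$, and $p:=p_0$ elsewhere. For large $m$, the profile $p$ is smooth and belongs to $\cP$, and $p\to p_0$ in $C^1$.

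Replace $v(x)$ by $v(x/s)$ and $k$ by $k/s$, extend $v$ by zero to the rest of $\Omega=\R^3\setminus\mathcal O_p$, and normalize $\|v\|_{0,\Omega}=1$. Then $v$ vanishes on $\Gamma$, is supported in $\{|x|<b\}$, and
\[
-\Delta v-k^2v=F+\partial_yG,\qquad\|F\|_{0,\Omega_b}+\|G\|_{0,\Omega_b}\le Ck^{-1+4\sigma}.
\]
Let $u$ solve \eqref{helm}--\eqref{bc} with $f=v$, and put $X:=\|u\|_{0,\Omega_b}+\|\partial_yu\|_{0,\Omega_{2b}}$. Since $u$ and $v$ vanish on $\Gamma$, Green's formula gives
\begin{equation}\label{dual}
1=\int_\Omega f\bar v=\int_\Omega\big(u\bar F-\partial_yu\,\bar G\big)\le Ck^{-1+4\sigma}X.
\end{equation}
Since $\cF\le\|u\|_{0,\Omega_b}$, Proposition~\ref{prop:rellich} and \eqref{dual} imply
\[
k^{2-8\sigma}\le CX^2\le C\big(k\|u\|_{0,\Omega_b}+\|u\|_{0,\Omega_b}^2+1\big).
\]
Hence $\Nin(k)\ge\|u\|_{0,\Omega_b}\ge k^{1-8\sigma}/C$ for large $m$.

For the second bound, take a smooth compactly supported function $\chi_3$ that equals $1$ for $|x|\le b$ and whose gradient has compact support in $\Oout$. Test \eqref{helm} with $\chi_3\bar u$, and apply Caccioppoli's inequality in $\Oout$. This gives
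\[
\cF=-\Im\int_{\Oout}\bar u\,\nabla u\cdot\nabla\chi_3\le Ck\|u\|_{0,\Oout}^2.
\]
Extending $u$ by zero to $\mathcal O_p$ and integrating along lines parallel to the $y$-axis, we also have
\[
\|u\|_{0,\Omega_b}\le C\big(\|\partial_yu\|_{0,\Omega_{2b}}+\|u\|_{0,\Oout}\big).
\]
Together with \eqref{axial}, these two inequalities give $X^2\le C(k^2\|u\|_{0,\Oout}^2+X+1)$. By \eqref{dual}, we conclude that $\Nout(k)\ge\|u\|_{0,\Oout}\ge k^{-4\sigma}/C$ for large $m$.

Since $8\sigma<1/n$, the profile $p$ belongs to $\mathcal U_n$ for all large $m$. Thus $\mathcal U_n$ is dense.
\end{proof}

\end{document}
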